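\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\GeV{\,\mbox{GeV}}
\def\qq{\langle\bar qq\rangle}
\def\ss{\langle\bar ss\rangle}
\def\GG{\langle g^2G^2\rangle}

\begin{document}

\title{\sc Can any four-quark current open a Borel window?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a better interpolating current can rescue the four-quark QCD sum rules for the light scalars, the $D_{s0}(2317)$ and the $D_{s1}(2460)$. We treat all local currents without derivatives at once, at leading order and with factorized condensates. Parity ties the contribution in which all four quark lines flip chirality, of order $m\qq^3$, to the perturbative term. For the light scalars with the usual thresholds, this forces a condensate term to exceed the perturbative one for every current and every Borel mass. For considerably higher thresholds, pole dominance remains incompatible with perturbative dominance. Both statements hold with annihilation diagrams included, and a related bound needs no continuum model. For the charmed mesons we find the same incompatibility, provided the condensates remove at most one third of the perturbative continuum.
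\end{abstract}

\maketitle

\section{Introduction}

The $\sigma$, $\kappa$, $a_0(980)$ and $f_0(980)$ have long been candidates for four-quark states \cite{jaffe}, and the $D_{s0}(2317)$ and $D_{s1}(2460)$ later joined them. QCD sum rules \cite{svz} have often been used to test this assignment \cite{brito,bracco,chz,lee}. The test needs a Borel window, in which the operator product expansion (OPE) converges and the pole outweighs the continuum.

Matheus, Navarra, Nielsen and Rodrigues da Silva \cite{mnnr} found no such window for these six states with the diquark currents they examined. They suggested that the failure does not depend on the form of the current, but did not derive this. For the optimized currents of Chen, Hosaka and Zhu \cite{chz}, they could only warn that the window lies below $1\GeV^2$, where uncomputed terms might matter.

Later work tried other currents and higher orders. Kojo and Jido \cite{kj} obtained a window for the $\sigma$ by tuning a mixing angle, including annihilation diagrams and asking that the dimension-12 term be small. Wang \cite{wang} obtained windows with a dominant two-quark admixture. Zhang \cite{zhang} took four $D_{s0}$ currents to dimension 12 and found windows for two of them, with large condensate terms that partly cancel. Radiative corrections were studied in Refs.~\cite{gkn,cms}, and the two-meson content of such correlators in Ref.~\cite{lms}. These mass analyses fix a current or scan a family of currents. To our knowledge it has remained open whether some other current gives a window in which the perturbative term leads.

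Here we answer this question for all currents without derivatives, within the approximations of Ref.~\cite{mnnr}. Chirality has been used before to select good currents \cite{lk}, and the $m\qq^3$ term is known for particular currents \cite{wang}. What we add is a set of relations obeyed by every current, and the bounds that follow from them.

In section II we derive the general correlator and apply it to the $D_{s1}$. In section III we treat the light scalars and the $D_{s0}$. In section IV we explain what changes for the $X(3872)$.

\section{The charmed axial meson $D_{s1}(2460)$}

By a current we mean any local color-singlet operator $J$ of the required spin and parity, made of two quark and two antiquark fields without derivatives. Its color and Dirac structure is arbitrary. Diquark currents, meson-meson currents and their complex linear combinations are all included. For the $D_{s1}$ the flavor content is $c\bar sq\bar q$.

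We work at leading order in $\alpha_s$, to first order in the light masses, and with vacuum saturation. As in Ref.~\cite{mnnr}, we omit contractions between two fields of the same current. They are restored for the light scalars in section III. The inputs are
\begin{equation}
m_c=1.23\GeV,\quad m_s=0.1\GeV,\quad \qq=-(0.23\GeV)^3,\quad \GG=0.88\GeV^4
\end{equation}
from Ref.~\cite{mnnr}, together with $\beta=\ss/\qq=0.8$ and $m_q=6$~MeV. The last value is slightly below the one given by the Gell-Mann--Oakes--Renner relation with this condensate. We define
\begin{equation}
b=-\qq/12,\qquad a=48\pi^2b=0.4803\GeV^3 .
\end{equation}

Let $x=tn$ be a Euclidean separation, with $n^2=1$. The part of the propagator of flavor $f$ without gluon fields is $A_f\,\gamma\!\cdot\! n+B_f$. For light and charm quarks,
\begin{equation}
A_f=A_0-\frac{m_fb_f\,t}{4},\quad B_f=m_fD_0+b_f;\qquad
A_c=-\frac{dD_{m_c}}{dt},\quad B_c=m_cD_{m_c}.
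\label{prop}
\end{equation}
Here $b_q=b$, $b_s=\beta b$, $A_0=1/(2\pi^2t^3)$, $D_0=1/(4\pi^2t^2)$, and
\begin{equation}
D_m(t)=\frac1{4\pi^2}\int_0^\infty d\lambda\;e^{-\lambda t^2-m^2/4\lambda}
\label{heat}
\end{equation}
is the free scalar propagator. The remaining parts of the propagator produce gluon condensates, mixed condensates or additional powers of $\alpha_s$. They do not affect the terms with quark condensates alone, which we now compute.

Take $n$ along the time axis and diagonalize $\gamma_4$. Let $\psi_\alpha$ run over the components of $q$ and $q^\dagger$. Let $\epsilon_\alpha$ be the eigenvalue of $\gamma_4$ for a component of $q$, and minus this eigenvalue for a component of $q^\dagger$. Then
\begin{equation}
\langle\psi_\alpha(t)\psi^\dagger_{\alpha'}(0)\rangle=\delta_{\alpha\alpha'}(A_\alpha+\epsilon_\alpha B_\alpha).
\end{equation}
Expand one Lorentz component of the current as $\sum_I j_I\psi_{\alpha_1}\psi_{\alpha_2}\psi_{\alpha_3}\psi_{\alpha_4}$, where $I$ runs over unordered sets of four distinct components. By Wick's theorem, different sets are orthogonal. The correlator of this component, including the exchange diagrams of identical quarks, is therefore
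\begin{equation}
\sum_I|j_I|^2\prod_{i=1}^4(A_i+\epsilon_iB_i).
\label{wick}
\end{equation}

Two symmetries simplify Eq.~(\ref{wick}). First, parity acts as $q\to\gamma_4q$, so $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$ equals the parity of the component, for every $I$ that occurs. Second, a scalar or rank-two tensor built from $n$ is even in $n$, so terms with an odd number of $A$'s cancel.

For a scalar current, with $N=\sum_I|j_I|^2>0$, the correlator is thus
\begin{equation}
\frac GN=A_1A_2A_3A_4+B_1B_2B_3B_4+\sum_{j=2}^4z_{1j}\,(B_1B_jA_kA_l+A_1A_jB_kB_l).
\label{scalar}
\end{equation}
Here $k,l$ label the other two lines. The number $z_{1j}\in[-1,1]$ is the average of $\epsilon_1\epsilon_j=\epsilon_k\epsilon_l$ with weights $|j_I|^2/N$.

For an axial current, a spatial component has positive parity and gives $N(\prod A+\prod B)+\dots$. The time component has negative parity and acquires a factor $i$ in Euclidean space, so $G_{44}=-N'(\prod A-\prod B)+\dots$. The term $\prod B$ does not involve $n$ and must be proportional to $\delta_{\mu\nu}$. Hence $N'=N$, and
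\begin{equation}
\frac{G_{\mu\nu}}N=(\delta_{\mu\nu}-2n_\mu n_\nu)A_1A_2A_3A_4+\delta_{\mu\nu}B_1B_2B_3B_4+\mbox{terms }AABB.
\label{axial}
\end{equation}
In both channels, no choice of current changes the ratio of $\prod B$ to $\prod A$.

To pass to the Borel transform $L=\int ds\,\rho(s)e^{-s\tau}$, with $\tau=1/M^2$, insert Eq.~(\ref{heat}) into $G=\int ds\,\rho(s)D_{\sqrt s}$. This gives
\begin{equation}
G(t)=\frac1{4\pi^2}\int_0^\infty d\lambda\,e^{-\lambda t^2}L(M^2=4\lambda).
\label{laplace}
\end{equation}
So $t^{-2\nu}$ corresponds to $4\pi^2\lambda^{\nu-1}/\Gamma(\nu)$, and multiplying $G$ by $t^{-2\nu}$ convolves $L$ with $\lambda^{\nu-1}/\Gamma(\nu)$. The perturbative term $G_0=NA_cA_0^3$ becomes
\begin{equation}
L_0=\frac{NM^{10}}{24576\,\pi^6}\int_0^1d\alpha\,\phi(\alpha)\,e^{-m_c^2\tau/\alpha},
\qquad \phi=\phi_S\equiv\alpha(1-\alpha)^3 .
\label{L0}
\end{equation}

In the axial channel we use the $g_{\mu\nu}$ structure, as in Ref.~\cite{mnnr}. Writing $(\delta_{\mu\nu}-2n_\mu n_\nu)G_0=\delta_{\mu\nu}F+\partial_\mu\partial_\nu H$ gives $F=G_0-\int_{t^2}^\infty G_0\,d(t'^2)/t'^2$. By Eq.~(\ref{laplace}), this replaces $L_0$ by $L_0-\lambda^{-1}\int_0^\lambda L_0\,d\lambda'$. Equation~(\ref{L0}) then holds with
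\begin{equation}
\phi=\phi_A\equiv\alpha(1-\alpha)^3(3+\alpha)/4 .
\end{equation}
For $N=192$ this reproduces the perturbative density of Ref.~\cite{mnnr}, up to their overall sign convention.

Three light condensates require three light factors $B$, and then the charm line must also supply $B_c$. The dimension-9 term $m_c\qq^2\ss$ therefore comes only from $\prod B$:
\begin{equation}
L_9=N\,m_c\beta b^3\,e^{-m_c^2\tau}.
\label{L9}
\end{equation}

\subsection{Pole versus continuum}

Write $L=\sum_kL_k$, where each term is one product of condensates and light masses, and $\ss$ is counted as $\beta\qq$. Split $L_k=W_k+C_k$ into the parts below and above the threshold $s_0$. The pole is $W=\sum W_k>0$ and the continuum is $C=\sum C_k$. Pole dominance means $W\ge C$.

Let $P_\nu(y)=\int_0^yv^{\nu-1}e^{-v}dv/\Gamma(\nu)$ and $\mu=m_c^2\tau$. The density of Eq.~(\ref{L9}) sits at $s=m_c^2$, so $W_9=L_9$. For every current,
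\begin{equation}
\frac{W_9}{W_0}=\frac{\omega}{w},\qquad \frac{C_0}{W_0}=\frac\ell w-1,\qquad \omega=\frac29\,m_c\beta a^3\tau^5,
\end{equation}
where
\begin{equation}
\ell=\int_0^1d\alpha\,\phi\,e^{\mu-\mu/\alpha},\qquad
w=\int_{m_c^2/s_0}^1d\alpha\,\phi\,e^{\mu-\mu/\alpha}P_5(s_0\tau-\mu/\alpha).
\end{equation}

The perturbative density is positive and supported above $m_c^2$. Hence $W_9/W_0$ decreases with $M^2$, while $C_0/W_0$ increases. Both ratios increase when $s_0$ is lowered. It is therefore enough to evaluate them at one point $M_1^2$, which is done in Table~\ref{t1}.

\begin{table}[h]
\begin{tabular}{cccccccc}
\hline
 & $\sqrt{s_0}$ (GeV) & $M_1^2$ (GeV$^2$) & $10^3\omega$ & $10^3w$ & $10^3\ell$ & $W_9/W_0$ & $C_0/W_0$\\
\hline
$D_{s1}$ & 2.7 & 1.9 & 0.979 & 0.777 & 10.21 & 1.26 & 12.1\\
$D_{s1}$ & 2.9 & 1.6 & 2.311 & 2.082 & 8.59 & 1.11 & 3.12\\
$D_{s0}$ & 2.7 & 1.9 & 0.979 & 0.865 & 11.68 & 1.13 & 12.5\\
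\hline
\end{tabular}
\caption{Current-independent ratios at $M^2=M_1^2$.}
\label{t1}
\end{table}

The integrands are smooth and vanish to high order at both ends, so the entries can be checked with the trapezoidal rule. In the second row, for example, $10^3$ times the integrand of $w$ at $\alpha=0.3,0.4,\dots,0.9$ is $0.58$, $2.97$, $5.30$, $5.69$, $4.11$, $1.85$, $0.32$. With step $0.1$, the trapezoidal and Simpson rules agree to about $0.3\%$ in all three rows.

\subsection{OPE convergence}

Reference~\cite{mnnr} judges convergence from plots of the partial sums of $W$. A statement about all currents needs explicit conditions. We use the following:
\begin{itemize}
\item[(I)] No term exceeds the perturbative one: $|W_k|\le W_0$ for all $k$.
\item[(II)] The perturbative term dominates: $\sum_{k\ne0}|W_k|\le W_0$.
\item[(III)] The condensates remove at most a third of the continuum: $C\ge\frac23C_0$.
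\end{itemize}
Condition (I) holds whenever the terms decrease with dimension, starting from the perturbative one. Condition (II) implies (I) and $W\le2W_0$. Condition (III) is needed only for the charmed mesons. Cancellations between different condensates are not counted as convergence.

For $M^2\le M_1^2$, Table~\ref{t1} gives $W_9>W_0$. For $M^2>M_1^2$, pole dominance and (III) give $W\ge\frac23C_0$, while $C_0/W_0$ exceeds its tabulated value. We conclude:

\medskip\noindent
{\bf Result 1.} {\it For every $D_{s1}$ current and every $M^2$, conditions (I), (III) and pole dominance imply $W>2W_0$ if $\sqrt{s_0}\le2.9\GeV$, and $W>8W_0$ if $\sqrt{s_0}\le2.7\GeV$. In particular, no window satisfies (II) and (III).}
\medskip

At the lower threshold, even eight terms, each as large as the perturbative one and all of the same sign, cannot produce pole dominance. We obtain no conclusion for $\sqrt{s_0}=3.1\GeV$, the highest value tried in Ref.~\cite{mnnr}.

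\section{The scalar mesons}

\subsection{Light scalars}

The flavor contents are $qq\bar q\bar q$ for the $\sigma$, $qq\bar q\bar s$ for the $\kappa$, and $qs\bar q\bar s$ for the $a_0$ and $f_0$.

We now keep the annihilation diagrams. Wick's theorem writes the current as a normal-ordered four-quark operator, plus $b$ times a scalar bilinear, plus an irrelevant constant. Without gluon fields, the first two pieces do not interfere. By Eq.~(\ref{wick}), a bilinear $\bar q_fq_g$ adds to $G/N$ a term
\begin{equation}
h\,b^2(A_fA_g-B_fB_g),\qquad h\ge0 .
\label{ann}
\end{equation}
The bilinear is $\bar qq$ for the $\sigma$ and $\bar sq$ for the $\kappa$. For the $a_0$ and $f_0$ we allow $\bar qq$ with weight $h$ and $\bar ss$ with weight $h'$. We leave the weights arbitrary, which also covers the explicit two-quark admixtures of Ref.~\cite{wang}.

Let $m=m_q$ for the $\sigma$ and $m=m_s$ otherwise. Insert Eq.~(\ref{prop}) into Eqs.~(\ref{scalar}) and (\ref{ann}), and use $tA_0/4=D_0/2$. The terms of order $1$, $mb$, $b^2$ and $mb^3$ are
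\begin{equation}
G/N=A_0^4+c_4\,mbD_0A_0^2+c_6\,b^2A_0^2+c_{10}\,mb^3D_0+\dots
\end{equation}
Set $z=z_{12}+z_{13}+z_{14}$. For the $a_0$ and $f_0$, label the strange lines 1 and 2, and set $z'=z_{12}$ and $u=z_{13}+z_{14}$. Then
\begin{equation}
\begin{array}{c|ccc}
 & c_4 & c_6 & c_{10}\\ \hline
\sigma & 4z-2 & 2z+h & 4-2z-3h\\
\kappa & z-\beta/2 & (1+\beta)z+h & 1-\beta z/2-(1+\beta/2)h\\
a_0,f_0 & \;2\beta z'+2u-\beta\; & \;(1+\beta^2)z'+2\beta u+h+h'\; & \;\beta(2-z'-\beta u-3h')
\end{array}
\label{cs}
\end{equation}
The constant part of $c_{10}$ comes from $\prod B$. As a check, the scalar-diquark current has $N=192$, $z=u=1$ and $z'=0$. With these values, Eq.~(\ref{cs}) reproduces the corresponding terms in Eqs.~(23) and (28) of Ref.~\cite{wang}.

The parameters of the current can be eliminated. With $\beta=0.8$,
\begin{equation}
\begin{array}{ll}
\sigma: & c_{10}-c_4+3c_6=6,\\
\kappa: & c_{10}-2.12\,c_4+1.4\,c_6=1.848,\\
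a_0,f_0: & c_{10}-1.6\,c_4+2.4\,c_6=2.88+0.576\,z'+2.4\,h\ge2.304 .
\end{array}
\label{rel}
\end{equation}
The three coefficients therefore cannot all be small. We write this as
\begin{equation}
\sum_{d=4,6,10}p_d|c_d|\ge K ,
\label{key}
\end{equation}
where $p_{10}=1$ and $(p_4,p_6,K)=(1,3,6)$, $(2.12,1.4,1.848)$ and $(1.6,2.4,2.304)$ in the three cases.

From Eq.~(\ref{laplace}), $L_0=NM^{10}/(491520\,\pi^6)$, and the three terms are
\begin{equation}
\frac{L_d}{L_0}=c_dr_d\tau^{d/2},\qquad r_4=\frac{20}3ma,\quad r_6=\frac{20}3a^2,\quad r_{10}=\frac{40}9ma^3 .
\label{r}
\end{equation}
In GeV units $r_6=1.538$. The pair $(r_4,r_{10})$ is $(0.01921,\,0.002955)$ for the $\sigma$ and $(0.3202,\,0.04925)$ otherwise.

With logarithms frozen, as usual at leading order, every power correction is proportional to $\tau^{d/2-5}$ with even $d\ge4$. The fraction of it lying below $s_0$ is $P_{5-d/2}(y)$, where $y=s_0\tau$ and $P_\nu\equiv1$ for $\nu\le0$. Equation~(\ref{key}) becomes
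\begin{equation}
\sum_{d=4,6,10}u_d(y)\,\frac{|W_d|}{W_0}\ge K,\qquad
u_d=\frac{p_d\,s_0^{d/2}}{r_d\,g_d(y)},\qquad g_d=y^{d/2}\frac{P_{5-d/2}(y)}{P_5(y)} .
\label{master}
\end{equation}

Each $g_d$ increases with $y$. Indeed, $g_4$ and $g_6$ are proportional to the averages of $v^{-2}$ and $v^{-3}$ with weight $v^4e^{-yv}$ on $[0,1]$, and $g_{10}=24/\int_0^1v^4e^{-yv}dv$. The triple $(g_4,g_6,g_{10})$ equals $(20,60,120)$ at $y=0$ and $(31.78,\,147.5,\,2385)$ at $y=3.8$. The resulting $u_d$ are listed in Table~\ref{t2}.

\begin{table}[h]
\begin{tabular}{c|c|ccccc|cccc}
\hline
 & & \multicolumn{5}{c|}{$y=0$} & \multicolumn{4}{c}{$y=3.8$}\\
 & $K$ & $s_0$ & $u_4$ & $u_6$ & $u_{10}$ & sum & $s_0$ & $u_4$ & $u_6$ & $u_{10}$\\
\hline
$\sigma$ & 6 & 1.0 & 2.61 & 0.04 & 2.82 & 5.47 & 1.8 & 5.31 & 0.08 & 2.69\\
$\kappa$ & 1.848 & 1.44 & 0.69 & 0.05 & 1.05 & 1.79 & 2.8 & 1.64 & 0.14 & 1.47\\
$a_0,f_0$ & 2.304 & 1.5 & 0.57 & 0.09 & 1.29 & 1.95 & 3.0 & 1.42 & 0.29 & 2.07\\
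\hline
\end{tabular}
\caption{The weights $u_d$, rounded up, with $s_0$ in GeV$^2$. They decrease when $y$ increases or $s_0$ decreases.}
\label{t2}
\end{table}

Suppose (I) holds. Then Eq.~(\ref{master}) gives $\sum u_d(0)\ge K$, which the left half of Table~\ref{t2} contradicts.

Suppose instead that (II) and pole dominance hold. Each power correction has $W_k-C_k=W_k(2-1/P)$ with $P_3\le P\le1$. Therefore
\begin{equation}
0\le\frac{W-C}{W_0}\le2-\frac1{P_5}+\max\Big(1,\frac1{P_3}-2\Big).
\end{equation}
Since $P_5<P_3$, this requires $P_5\ge1/3$. As $P_5(3.8)=0.332$, we get $y>3.8$. Equation~(\ref{master}) and (II) now give $\max_du_d(3.8)\ge K$, which the right half of the table contradicts. We conclude:

\medskip\noindent
{\bf Result 2.} {\it Take any current for the $\sigma$, $\kappa$ or $a_0/f_0$, with or without annihilation diagrams.

(a) For $s_0\le1.0$, $1.44$, $1.5\GeV^2$ respectively, condition (I) fails at every Borel mass.

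(b) For $s_0\le1.8$, $2.8$, $3.0\GeV^2$ respectively, condition (II) and pole dominance never hold together.}
\medskip

No lower limit on $M^2$ was imposed, and the values of all other terms were left free. Part (a) covers the thresholds used for the diquark currents in Refs.~\cite{brito,mnnr}. Part (b) covers every light-scalar threshold of Ref.~\cite{mnnr}. It also covers the values $1.6$--$1.9\GeV^2$ that Ref.~\cite{wang} identifies as the largest ones avoiding the next resonances.

We can also decide the case left open in Ref.~\cite{mnnr}. The current of Ref.~\cite{chz} is $\cos\theta\,A_6+\sin\theta\,V_3$ with $\cot\theta=1/\sqrt2$, taken without annihilation diagrams. Its two pieces are orthogonal in color and have equal norms at this angle. Their diquark averages $\epsilon_1\epsilon_2$ are $+1/2$ and $-1/2$. The quark-antiquark averages vanish, being traces of an odd number of Dirac matrices. So all the $z$'s vanish, $c_6=0$, and $c_{10}=4$, $1$, $1.6$ in the three cases.

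Reference~\cite{mnnr} found pole dominance for this current at $M^2<0.35$, $0.45$, $0.8\GeV^2$, with $\sqrt{s_0}=1.0$, $1.2$, $1.6\GeV$. Throughout these regions, $W_{10}/W_0=c_{10}r_{10}g_{10}/s_0^5$ exceeds $10$ for the $\sigma$ and $\kappa$, and $1.09$ for the $a_0/f_0$. The apparent convergence thus ends at dimension 10, the first order not computed there.

\subsection{Sum rules led by the gluon condensate}

One may prefer to let the dimension-4 terms exceed the perturbative one, and ask only that the higher terms be small. We treat this case for $h=h'=0$ and the thresholds of Result 2(a). All quantities are in GeV units.

In the fixed-point gauge, the one-gluon term multiplies the factor $A_0$ of line $i$ by $1+\frac14t^2g\,\vec\sigma_i\!\cdot\!\vec B^aT_i^a$, up to a sign convention. The two-gluon term on a single massless line has zero vacuum average. Using $\langle g^2B^a_rB^b_s\rangle=\delta^{ab}\delta_{rs}\GG/96$ and Eq.~(\ref{laplace}), we get
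\begin{equation}
\frac{L_G}{L_0}=\frac5{24}\GG\,\tau^2\langle O\rangle,\qquad O=\sum_{i<j}(\vec\sigma_i\!\cdot\!\vec\sigma_j)(T_i\!\cdot\!T_j),
\end{equation}
where the average is taken in the state with components $j_I$. This is the color-magnetic operator of Ref.~\cite{jaffe}. On spin-zero color singlets its largest eigenvalue is $(17+\sqrt{241})/3<10.85$, so $L_G\le1.99\,\tau^2L_0$. As a check, $\langle O\rangle=4$ for scalar diquarks, which gives the known density $\GG s^2/(6144\pi^6)$ \cite{chz}.

Let $V=W_0+W_G+W_4$, and let $R$ be the sum of $|W_k|$ over all terms of dimension six or more. Suppose that $R\le W/7$, so that $R\le V/6$. Pole dominance gives
\begin{equation}
0\le W-C\le V\Big[2-\frac1{P_3}+\frac16\max\Big(1,\frac1{P_2}-2\Big)\Big].
\end{equation}
Since $P_3<P_2$, this requires $P_3\ge6/13$. Hence $y>2.5$ and $\tau>5/3$.

For $h=h'=0$, Eq.~(\ref{cs}) implies $c_4\le2|c_6|$ and $c_{10}\ge\bar c\,(1-|c_6|/3)$, with $\bar c=4$, $1$, $1.456$ in the three cases. Using $P_5\le P_3\le P_2$, the inequality $|W_6|\le V/6$ gives
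\begin{equation}
1.538\,|c_6|\,\tau\le\tfrac16\big(\tau^{-2}+1.99+0.641|c_6|\big),
\end{equation}
so $|c_6|\le0.16$. It follows that
\begin{equation}
\frac RV\ge\frac{W_{10}}V\ge\frac{0.94\,\bar c\,r_{10}\tau^5}{P_5+2.1\,\tau^2P_3}.
\end{equation}
The right side increases with $y$ at fixed $s_0$, and decreases with $s_0$ at fixed $y$. At $y=2.5$, where $P_5=0.1088$ and $P_3=0.4562$, it equals $0.178$, $0.24$ and $0.31$. All three values exceed $1/6$, a contradiction. We conclude:

\medskip\noindent
{\bf Result 3.} {\it For every light scalar current without annihilation diagrams, and for the thresholds of Result 2(a), pole dominance implies $R>W/7$.}

\subsection{Light scalars without a continuum model}

A stronger convergence condition lets us remove $s_0$ altogether. Annihilation diagrams are again allowed. Suppose that, at some $M^2$, the moduli of the terms $L_k$ of each dimension $d\ge4$ add up to at most $2^{-d/2}L_0$.

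Equations~(\ref{key}) and (\ref{r}) then give $\sum_dp_d(M^2/2)^{d/2}/r_d\ge K$. At $M^2=0.6$, $0.9$, $1.0\GeV^2$ the left side equals $5.56$, $1.80$, $2.08$, which is below $K$ in each case. So $M^2$ must exceed these values.

Next we use positivity of the hadronic density $\rho$. Positivity was used to constrain sum rules in Ref.~\cite{holder}; here we apply it in the form of the classical Chebyshev--Cantelli argument. Assume that the OPE represents $L$ and its first two derivatives at this $M^2$. Let $L_{(j)}\propto\tau^{j-5}$ be the sum of the terms of dimension $2j$. Then
\begin{equation}
Q\equiv\int ds\,\rho\,e^{-s\tau}(6-s\tau)^2=(36+12\tau\partial_\tau+\tau^2\partial_\tau^2)L=\sum_j(j^2+j+6)L_{(j)} .
\end{equation}
Since $j^2+j>14/3$ for $j\ge2$,
\begin{equation}
Q-\frac{32}3L\le L_0\Big[-\frac{14}3+\sum_{j\ge2}\Big(j^2+j-\frac{14}3\Big)2^{-j}\Big]=0 .
\end{equation}
For $s\le4M^2/3$ we have $(6-s\tau)^2\ge196/9$. This region therefore contributes at most $9Q/196\le24L/49$. We conclude:

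\medskip\noindent
{\bf Result 4.} {\it Under this convergence condition, for every current, all states below $0.89$, $1.09$, $1.15\GeV$ in the $\sigma$, $\kappa$, $a_0/f_0$ channels together contribute less than half of $L$.}
\medskip

This holds for any line shape and any continuum, and at any order of truncation from dimension 10 onward.

\subsection{Charmed scalars}

For the $D_{s0}$, Eq.~(\ref{scalar}) leads to Eqs.~(\ref{L0}) and (\ref{L9}) with $\phi=\phi_S$. The last row of Table~\ref{t1} and the argument of section II give:

\medskip\noindent
{\bf Result 5.} {\it For every $D_{s0}$ current without annihilation diagrams, with $\sqrt{s_0}\le2.7\GeV$, condition (I) fails for $M^2\le1.9\GeV^2$. At larger $M^2$, condition (III) and pole dominance imply $W>8W_0$. In particular, no window satisfies (II) and (III).}
\medskip

For this threshold, the pole-dominated region $M^2<1.37\GeV^2$ of Ref.~\cite{mnnr} lies where $W_9>W_0$. With our inputs, so do the windows $M^2\le1.5\GeV^2$ found with vacuum saturation in Ref.~\cite{zhang}.

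\section{Heavier tetraquarks}

Equation~(\ref{axial}) also applies to $c\bar cq\bar q$ currents. Two of the four chirality flips are now supplied by the charm mass, so $\prod B=m_c^2b^2D_{m_c}^2$. Its spectral density is
\begin{equation}
\rho(s)=\frac{Nm_c^2b^2}{16\pi^2}\sqrt{1-4m_c^2/s}.
\end{equation}
For $N=192$ this is exactly the four-quark condensate term computed for the $X(3872)$ in Eq.~(13) of Ref.~\cite{x}.

The all-flip term thus has dimension 6 with two heavy quarks, 9 with one, and 10 with none. For the $X(3872)$ it was already included when a window was found in Refs.~\cite{x,mnnr}. For the lighter states it lay beyond the order computed in Ref.~\cite{mnnr}. Our results make no claim about the $X(3872)$ window.

\section{Conclusion}

Parity fixes the all-flip part of a four-quark correlator relative to its perturbative part. As a result, no current without derivatives gives a sum rule that is both pole dominated and perturbatively dominated for the $\sigma$, $\kappa$, $a_0(980)$ or $f_0(980)$, in the threshold ranges of Result 2. The same holds for the $D_{s0}(2317)$ and $D_{s1}(2460)$ under condition (III), in the ranges of Results 1 and 5. In this precise sense, the current independence suggested in Ref.~\cite{mnnr} is established.

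The results have definite limits. They hold at leading order, with vacuum saturation and the stated inputs. Several margins are only a few percent, and radiative corrections can be large \cite{gkn,cms}. Such corrections would shift the quoted thresholds, and we have not computed this shift.

We also do not exclude windows defined only by a small last term, or sum rules led by a two-quark component, as in Refs.~\cite{kj,wang,zhang}. Within the stated ranges, however, no change of current can turn them into sum rules led by the four-quark perturbative term. Finally, these are statements about the method. They do not show that the mesons lack a four-quark component.

\end{document}
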